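# Pure spinors, leading terms and Cartan products in even dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\subset\mathrm{Spin}(2m,\mathbb C)$, $m\geq3$, stabilise a projective pure spinor. Taghavi-Chabert decomposed the intrinsic torsion of a $P$-structure, and the spaces of curvature tensors, by means of filtrations, explicit spinorial maps and directed graphs. We give a short, complete proof of this classification. With one exception in dimension six, each map is evaluated in a single degree, where it is an ordinary symmetrisation, trace or tracefree projection. The curvature modules and their graphs come from quadratic monomials and the Leibniz rule. The integrability criterion for pure conformal Killing spinors follows by comparing degrees of forms.

**Keywords:** pure spinors; intrinsic torsion; curvature; Cartan product; conformal Killing spinors

## 1 Introduction

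Let $(\mathcal M,g)$ be a complex Riemannian spin manifold of dimension $2m\geq6$, and let $\xi$ be a pure spinor field. The vectors annihilating $\xi$ form a totally null distribution of rank $m$, which reduces the structure group to a parabolic subgroup $P$ of $G=\mathrm{Spin}(2m,\mathbb C)$. Four $P$-modules govern this geometry: the space $\mathfrak W$ of intrinsic torsions, and the spaces $\mathfrak F,\mathfrak A,\mathfrak C$ of tracefree Ricci, Cotton–York and Weyl tensors.

The main result of [TC] is the decomposition of $\mathfrak W$ (Proposition 3.2 there), together with its analogues for curvature (Propositions 4.1–4.3). It lists the irreducible constituents, characterises them by maps built from $\xi$, and records the action of the nilradical in a graph. The method is to parametrise every constituent in spinor components and to substitute these expressions into the maps. This is outlined for $\mathfrak W$ and left to the reader for curvature. The chief application, to conformal Killing spinors, also uses $\gamma$-matrix identities and Cartan's bilinear criteria for pairs of pure spinors.

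We reprove these results from three observations.

- Each map lands in a module whose top degree is the degree of the constituent it should detect. In that degree the spinors disappear, and the rest of the kernel is described by the graph.
- The highest weight vectors of the curvature modules are products of two highest weight vectors of the standard and adjoint representations. No explicit curvature tensors, dimension counts or branching rules are needed.
- The derivative of a pure spinor is the sum of a scalar and a $2$-form, so the conformal Killing equation can be read off degree by degree.

We obtain the exact kernel of every map. We also correct one sign and add one arrow; see Remarks 3.2 and 4.3.

For the Levi factor alone, such decompositions go back to [GH, TV, FFS]; see [BGNV] for split signature. The constituents are already labelled by Cartan products in [TC]. Our tools are classical: Chevalley's model of spinors [Ch], the absence of zero divisors for the Cartan product [Ea], multiplication of highest weight vectors in branching problems [HTW], and quivers of parabolic modules [OR]. Step 3 in section 4 adapts the tensor product criterion of [PRV]. Batista [Ba] studies pure conformal Killing spinors in Chevalley's model, and no priority is claimed for that approach in section 5. Treatments by tractors are in [HS, Li, TC2].

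**Structure of the paper:** Section 2 sets up the calculus. Sections 3 and 4 prove the decompositions of torsion and curvature, independently of each other. Section 5 deduces Propositions 5.4, 5.20 and 5.23 of [TC]. Appendix A lists the curvature maps and their traces.

## 2 Spinor calculus

### 2.1 Spinors as forms

Let $V=\mathbb C^{2m}$, let $N\subset V$ be the annihilator of the positive pure spinor $\xi$, and let $L$ be any totally null complement. Choose bases $n_p$ of $N$ and $f^p$ of $L$ with $g(n_p,f^q)=\delta_p^q$. Repeated indices are summed. We write $f^{pq}=f^p\wedge f^q$, and $\iota_p$ for contraction with $n_p$.

We realise spinors as $S=S^+\oplus S^-=\wedge^{\rm even}L\oplus\wedge^{\rm odd}L$, with
$$\xi=1,\qquad f\cdot\phi=f\wedge\phi,\qquad x\cdot\phi=-2\iota_x\phi\qquad(f\in L,\ x\in N).$$
Then $v\cdot v=-g(v,v)$, as in [TC]. Write $\gamma_a$ for Clifford multiplication. For any $B$ depending linearly on a vector,
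$$\gamma^a\xi\otimes B_a=f^p\otimes B_{n_p}.\tag{2.1}$$
For spinors we put $\phi\curlywedge\phi'=\phi\otimes\phi'-\phi'\otimes\phi$. We regard $\wedge^2L$ also as a subspace of $S^-\otimes S^-$, through $f\wedge f'=f\curlywedge f'$.

The Lie algebra $\mathfrak g=\wedge^2V$ acts on $V$ by $(a\wedge b)v=g(b,v)a-g(a,v)b$, and on $S$ by $-\frac14(ab-ba)$. Give $N$ degree $\frac12$ and $L$ degree $-\frac12$. Then
$$\mathfrak g_1=\wedge^2N,\qquad\mathfrak g_0=\mathfrak{gl}(N),\qquad\mathfrak g_{-1}=\wedge^2L,\qquad\mathfrak p=\mathfrak g_0\oplus\mathfrak g_1.$$
The algebra $\mathfrak g_1$ kills $\xi$, and $\mathfrak g_0$ acts on $S$ by its natural action on $\wedge L$ plus half the trace.

Every map below has the form
$$\Pi(w)=\widetilde\Pi(w\otimes\xi^{\otimes d}),\tag{2.2}$$
where $\widetilde\Pi$ is $\mathfrak g$-equivariant and its target has exactly $d$ spinor factors. The half-traces on the two sides cancel, and we drop them. Thus $\Pi$ is a $\mathfrak p$-homomorphism. It preserves degrees when $\wedge^kL\subset S$ is given degree $-k/2$.

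### 2.2 Representations of $\mathfrak g_0$

Let $\epsilon_p$ be the weight of $n_p$. We use two standard facts.

**(R1)** [Ko] For partitions $\lambda,\mu$, let $[\lambda;\mu]$ be the space of tracefree tensors with Young symmetry $\lambda$ in $N$ and $\mu$ in $L$. It is zero if $\lambda$ and $\mu$ together have more than $m$ parts. Otherwise it is irreducible, with highest weight $\sum\lambda_p\epsilon_p-\sum\mu_p\epsilon_{m+1-p}$ and dual $[\mu;\lambda]$. The dimensions quoted below are given by Weyl's formula.

**(R2)** [Kn, Ch. IX] If $E$ is irreducible, every highest weight of $E\otimes E'$ is the highest weight of $E$ plus a weight of $E'$.

### 2.3 Graphs and kernels

Let $\mathfrak M$ be a $\mathfrak p$-module that is a direct sum of pairwise non-isomorphic irreducible $\mathfrak g_0$-modules $\mathfrak M_i^j$, where $i$ is the degree. We call these its *summands*.

The sums $\mathfrak M^i$ of the summands of degree at least $i$ form a $\mathfrak p$-invariant filtration. For our four modules it is the filtration induced by $N\subset V$. Since $\mathfrak g_1$ acts trivially on $\mathfrak M^i/\mathfrak M^{i+1}$, this quotient is the direct sum of the irreducible $\mathfrak p$-modules represented by the $\mathfrak M_i^j$.

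Draw an arrow $\mathfrak M_i^j\to\mathfrak M_{i-1}^k$ when $\mathfrak M_i^j\subset\mathfrak g_1\cdot\mathfrak M_{i-1}^k$. Let $\mathfrak K_i^j$ be the sum of the summands that cannot be reached from $\mathfrak M_i^j$ by a directed path of length $\geq0$. A $\mathfrak p$-homomorphism *detects* $\mathfrak M_i^j$ if this is the only summand of degree at least $i$ on which it is non-zero.

**Lemma 2.1.** *Suppose that $\Pi_i^j$ detects $\mathfrak M_i^j$ for all $i,j$. Then*
$$\mathfrak M_i^j\cong\{w\in\mathfrak M^i:\Pi_i^k(w)=0\text{ for all }k\neq j\}/\mathfrak M^{i+1}.\tag{2.3}$$
*Moreover $\ker\Pi_i^j\subset\mathfrak K_i^j$, and these spaces agree in degrees $\geq i$. If they are equal for all $i,j$, then*
$$\mathfrak M_i^j\to\mathfrak M_{i-1}^k\quad\Longleftrightarrow\quad\ker\Pi_i^j\subset\ker\Pi_{i-1}^k.\tag{2.4}$$

*Proof.* Formula (2.3) and the agreement in degrees $\geq i$ restate the hypothesis. The $\mathfrak p$-submodules are the sums of summands that contain the tail of every arrow whose head they contain. Hence $\mathfrak K_i^j$ is the largest submodule not containing $\mathfrak M_i^j$, and so it contains $\ker\Pi_i^j$. For the same reason, $\mathfrak K_i^j\subset\mathfrak K_{i-1}^k$ exactly when $\mathfrak M_{i-1}^k\not\subset\mathfrak K_i^j$. $\square$

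## 3 The intrinsic torsion

We identify $\mathfrak W=V\otimes\mathfrak g/\mathfrak p$ with $\mathrm{Hom}(V,\wedge^2L)$. The class of $\Gamma_{abc}=\Gamma_{a[bc]}$ is the map $v\mapsto T_v=\frac12\Gamma(v,n_p,n_q)f^{pq}$. Put
$$\psi_a=\tfrac14\Gamma_{abc}\gamma^b\gamma^c\xi=\tfrac12T_a+\alpha_a\xi,$$
where $\alpha$ is a $1$-form. In the notation of [TC], $\psi_a=-\frac14\Gamma_{abc}\xi^{bc}$.

There are four maps. By (2.1), the tensor $\Gamma_{abc}\,\gamma^a\xi\otimes\gamma^b\xi\otimes\gamma^c\xi$ is the restriction of $\Gamma$ to $N$. Its totally skew part is $\Pi^0_{-3/2}(T)$, and its symmetrisation in the first two slots is $\Pi^1_{-3/2}(T)$. The other two are
$$\Pi^0_{-1/2}(T)=\xi\otimes\gamma^b\psi_b-\psi_b\otimes\gamma^b\xi,\tag{3.1}$$
$$\Pi^1_{-1/2}(T)_v=T_v+\frac{(v\cdot\xi)\curlywedge\gamma^b\psi_b}{m-1}+\frac{\gamma^b\xi\curlywedge(v\cdot\psi_b)}{m-1}-\frac23\langle\psi_b,\gamma^b\xi\rangle\,\hat v.\tag{3.2}$$

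The last term is present only for $m=3$. In that case, put $\omega=f^{123}$. The invariant pairing $\langle\,,\rangle$ of $S^+$ with $S^-$ makes the bases $(1,\iota_p\omega)$ and $(\omega,-f^p)$ dual. The skew tensor $\hat v=\omega\otimes v\cdot1-f^p\otimes v\cdot\iota_p\omega$ represents Clifford multiplication by $v$. Explicitly,
$$\hat x=-2\iota_x\omega,\qquad\hat f=-f\curlywedge\omega\qquad(x\in N,\ f\in L).$$

The terms in $\alpha$ cancel in (3.1) and (3.2), since $\curlywedge$ is skew and $\langle1,L\rangle=0$. So the maps are defined on $\mathfrak W$, and we may take $\psi=\frac12T$. Finally, let $\theta(T)=\iota_pT_{f^p}\in L$.

**Proposition 3.1** ([TC, Proposition 3.2]). *The summands of $\mathfrak W$ are as follows, where $x\in N$ and $f\in L$.*

| Summand | Elements | Type | Dimension |
|---|---|---|---|
| $\mathfrak W^0_{-3/2}$ | $T_f=0$, $T_x=\iota_x\sigma$ with $\sigma\in\wedge^3L$ | $[0;111]$ | $\frac16m(m-1)(m-2)$ |
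| $\mathfrak W^1_{-3/2}$ | $T_f=0$, $f^p\wedge T_{n_p}=0$ | $[0;21]$ | $\frac13m(m^2-1)$ |
| $\mathfrak W^0_{-1/2}$ | $T_x=0$, $T_f=f\wedge h$ with $h\in L$ | $[0;1]$ | $m$ |
| $\mathfrak W^1_{-1/2}$ | $T_x=0$, $\theta(T)=0$ | $[1;11]$ | $\frac12m(m+1)(m-2)$ |

*All four arrows $\mathfrak W^j_{-1/2}\to\mathfrak W^k_{-3/2}$ occur, except $\mathfrak W^1_{-1/2}\to\mathfrak W^0_{-3/2}$ when $m=3$. Further, $\ker\Pi_i^j=\mathfrak K_i^j$. In particular, (2.3) and (2.4) hold.*

*Proof.* *Summands and maps.* Skew-symmetrisation splits $L\otimes\wedge^2L$. The trace $\theta$ splits $N\otimes\wedge^2L$, since $f\mapsto f\wedge h$ has trace $(m-1)h$. With (R1), this gives the table. The maps $\Pi^j_{-3/2}$ detect their summands by definition.

If $T$ has degree $-\frac12$, then $\psi$ vanishes on $N$. By (2.1), every term containing $\gamma^b\xi$ drops out of (3.1) and (3.2). Also $\gamma^b\psi_b=-\theta(T)$. What remains is
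$$\Pi^0_{-1/2}(T)=-1\otimes\theta(T),\qquad\Pi^1_{-1/2}(T)_{x+f}=T_f-\tfrac1{m-1}f\wedge\theta(T).$$
These are the trace and the tracefree part, so they detect their summands too.

*Arrows.* As $\mathfrak g_1$ acts trivially on $\mathfrak g/\mathfrak p$, the element $X=n_1\wedge n_2$ acts by $X\cdot T=-T\circ X$. Thus $X\cdot T$ sends $f^1$ to $T_{n_2}$, sends $f^2$ to $-T_{n_1}$, and kills the other basis vectors.

Take $T\in\mathfrak W^1_{-3/2}$ with $T_{n_1}=f^{23}$, $T_{n_3}=-f^{12}$ and all other values zero. Then $X\cdot T$ sends $(f^1,f^2)$ to $(0,-f^{23})$. Its trace is $-f^3$, and it is not a multiple of $f\mapsto f\wedge f^3$. It therefore has non-zero components in both summands of degree $-\frac12$, which gives two arrows.

Next take $T_v=\iota_vf^{123}$ in $\mathfrak W^0_{-3/2}$. Then $X\cdot T$ sends $(f^1,f^2)$ to $(-f^{13},-f^{23})$. Its trace is $-2f^3$, and it is a multiple of $f\mapsto f\wedge f^3$ exactly when $m=3$. For $m>3$ we again get two arrows. For $m=3$ the summand $\mathfrak W^0_{-3/2}$ is a line, so $\mathfrak g_1\cdot\mathfrak W^0_{-3/2}$ is irreducible and equals $\mathfrak W^0_{-1/2}$.

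*Kernels.* The graph shows that $\mathfrak K_i^j$ lies in degrees $\geq i$, except that $\mathfrak K^1_{-1/2}$ contains the line $\mathfrak W^0_{-3/2}$ when $m=3$. By Lemma 2.1, it remains to evaluate (3.2) on $T_v=\iota_v\omega$ for $m=3$. Here $\gamma^b\psi_b=\frac32\omega$ and $\langle\psi_b,\gamma^b\xi\rangle=-\frac32$. The four terms give
$$(1+0+1-2)\,\iota_x\omega=0\quad\text{for }v=x,\qquad\left(0+\tfrac34+\tfrac14-1\right)f\curlywedge\omega=0\quad\text{for }v=f.\qquad\square$$

**Remark 3.2.** In (3.1) we have dropped a factor $-4$. The two terms are printed with the same sign in [TC, Proposition 3.2], but that expression depends on $\alpha$ and is not defined on $\mathfrak W$. Our sign is the one used in [TC, Proposition 5.4].

## 4 The curvature

The modules $\mathfrak F,\mathfrak A,\mathfrak C$ consist of the tracefree tensors satisfying, respectively,
$$\Phi_{ab}=\Phi_{(ab)};\qquad A_{abc}=A_{a[bc]},\ A_{[abc]}=0;\qquad C_{abcd}=C_{[ab][cd]},\ C_{[abc]d}=0.$$
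The metric identifies each with its dual. Their top degrees are $\ell=1,\frac32,2$. The maps $\Pi_i^j$ of [TC] are listed in appendix A, and we let $\Pi_\ell^0$ be the identity.

### 4.1 Cartan products

For $(a,b)$ in $V\times V$, $V\times\mathfrak g$ or $\mathfrak g\times\mathfrak g$, let $ab$ be the element of $\mathfrak F$, $\mathfrak A$ or $\mathfrak C$ that represents evaluation on $(a,b)$. For example, $v(v'\wedge v'')$ represents $A\mapsto A(v,v',v'')$. The algebra $\mathfrak g$ acts on these products by the Leibniz rule.

**Lemma 4.1.** *If $a\neq0$ and $b\neq0$, then $ab\neq0$.*

*Proof.* Each module contains a tensor $a_0\otimes b_0$ with $a_0,b_0\in\{n_1,n_1\wedge n_2\}$. The value of $ab$ on its translate by $h\in G$ is $g(a,ha_0)\,g(b,hb_0)$, with $g$ extended to $\wedge^2V$. Both factors are non-zero holomorphic functions of $h$, because $V$ and $\mathfrak g$ are irreducible. As $G$ is connected, their product is non-zero. $\square$

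The $\mathfrak g_0$-highest weight vectors of $V$ and $\mathfrak g$ are the six *generators*
$$u=n_1,\quad\bar u=f^m;\qquad e=n_1\wedge n_2,\quad z=f^p\wedge n_p,\quad s=n_1\wedge f^m,\quad\bar e=f^{m-1}\wedge f^m.$$
Extend the bar to an involution on monomials by $\bar z=z$ and $\bar s=s$. The *basic arrows* are
$$u\to\bar u,\qquad e\to z\to\bar e,\qquad e\to s\to\bar e.$$

For $A\in\mathfrak A$, tracefreeness and the cyclic identity give
$$A(n_p,f^p,v)=-A(f^p,n_p,v)=\tfrac12A(v,z).\tag{4.1}$$
This applies also to $A=C(v',\cdot,\cdot,\cdot)$ with $C\in\mathfrak C$.

### 4.2 Ricci, Cotton–York and Weyl tensors

**Proposition 4.2** ([TC, Propositions 4.1–4.3]). *The summands of degree $i\geq0$ are generated by the monomials below, with $\mathfrak C_0^2$ omitted when $m=3$. If $w$ generates $\mathfrak M_i^j$, then $\bar w$ generates its dual $\mathfrak M_{-i}^j$.*

| Summand | Monomial | Type | Dimension |
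|---|---|---|---|
| $\mathfrak F_1^0$ | $u^2$ | $[2;0]$ | $\frac12m(m+1)$ |
| $\mathfrak F_0^0$ | $u\bar u$ | $[1;1]$ | $m^2-1$ |
| $\mathfrak A_{3/2}^0$ | $ue$ | $[21;0]$ | $\frac13m(m^2-1)$ |
| $\mathfrak A_{1/2}^0$ | $uz$ | $[1;0]$ | $m$ |
| $\mathfrak A_{1/2}^1$ | $\bar ue$ | $[11;1]$ | $\frac12m(m+1)(m-2)$ |
| $\mathfrak A_{1/2}^2$ | $us$ | $[2;1]$ | $\frac12m(m-1)(m+2)$ |
| $\mathfrak C_2^0$ | $e^2$ | $[22;0]$ | $\frac1{12}m^2(m^2-1)$ |
| $\mathfrak C_1^0$ | $ez$ | $[11;0]$ | $\frac12m(m-1)$ |
| $\mathfrak C_1^1$ | $es$ | $[21;1]$ | $\frac13m^2(m^2-4)$ |
| $\mathfrak C_0^0$ | $z^2$ | $[0;0]$ | $1$ |
| $\mathfrak C_0^1$ | $sz$ | $[1;1]$ | $m^2-1$ |
| $\mathfrak C_0^2$ | $e\bar e$ | $[11;11]$ | $\frac14m^2(m+1)(m-3)$ |
| $\mathfrak C_0^3$ | $s^2$ | $[2;2]$ | $\frac14m^2(m-1)(m+3)$ |

*The arrows are those obtained by moving one factor of a monomial along a basic arrow, together with $\bar ue\to u\bar e$ when $m>3$. Further, $\ker\Pi_i^j=\mathfrak K_i^j$. In particular, (2.3) and (2.4) hold, and $\mathfrak M^{i+1}=\bigcap_j\ker\Pi_i^j$.*

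*Proof.* *Step 1: summands and maps.* The target of $\Pi_i^j$ is a tensor product of copies of $V$, $S^-$ and $S^+$. Their parts of top degree are $N$, $L$ and $\mathbb C$, and these degrees add up to $i$. So $\Pi_i^j$ kills $\mathfrak M^{i+1}$, and in degree $i$ it equals its top component, which we call its *leading term*.

Appendix A shows that the leading term is tracefree, with the symmetry type assigned to $\mathfrak M_i^j$. It also shows that the leading terms together determine a tensor of degree $i$. By (R1), the degree $i$ part of $\mathfrak M$ therefore embeds in the direct sum of the listed irreducible modules, which are pairwise non-isomorphic. (For $m=3$, the module $[11;11]$ is zero.)

Every listed module occurs, since its monomial is a non-zero highest weight vector of the right weight by Lemma 4.1. The embedding is thus an isomorphism, and each $\Pi_i^j$ detects $\mathfrak M_i^j$.

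*Step 2: arrows.* Invariance of the metric shows that $w\to w'$ if and only if $\bar w'\to\bar w$. It is therefore enough to treat the basic arrows $e\to z$, $s\to\bar e$ and $u\to\bar u$. We use the following elements of $\mathfrak g_1$.

| $X$ | Action | Generators killed |
|---|---|---|
| $n_1\wedge n_2$ | $z\mapsto2e$ | $u,\bar u,e,s$, and $\bar e$ if $m>3$ |
| $n_1\wedge n_{m-1}$ | $\bar e\mapsto s$ | $u,\bar u,e,s$ |
| $n_1\wedge n_m$ | $\bar u\mapsto u$ | $u,e,s$ |

If $Xa'$ is a non-zero multiple of $a$, and either $Xb=0$ or $b=a'$, the Leibniz rule gives $ab\to a'b$. Up to duality, this yields every asserted arrow except $uz\to\bar uz$, $sz\to\bar ez$ and $\bar ue\to u\bar e$.

For the first two, put $X_p=n_1\wedge n_p$. Then $X_pz=2X_p$, and (4.1) gives
$$X_p\cdot(f^pz)=(m-1)\,uz+uz,\qquad X_p\cdot(f^{pm}z)=(m-2)\,sz+sz.$$
Since $z$ is $\mathfrak g_0$-invariant, $f^pz$ and $f^{pm}z$ lie in the summands of $\bar uz$ and $\bar ez$. This gives both arrows.

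For the third, let $m>3$. Interchanging the indices $1$ and $2$ shows that $n_2\bar e$ lies in the summand of $u\bar e=n_1\bar e$. The cyclic identity gives
$$(n_2\wedge n_{m-1})\cdot(n_1\bar e)-(n_1\wedge n_{m-1})\cdot(n_2\bar e)=n_1(n_2\wedge f^m)-n_2(n_1\wedge f^m)=-\bar ue.$$

By (R2), the highest weights at the two ends of an arrow differ by some $\epsilon_p+\epsilon_q$ with $p\neq q$. Up to duality, the remaining pairs in adjacent degrees are $(us,\bar uz)$, $(es,z^2)$, $(ez,s^2)$ and, for $m=3$, $(\bar ue,u\bar e)$. Their differences are $2\epsilon_1$, $2\epsilon_1+\epsilon_2-\epsilon_m$, $\epsilon_2-\epsilon_1+2\epsilon_m$ and $2\epsilon_2$. So there are no other arrows.

*Step 3: kernels.* Let $\Pi=\Pi_i^j$. It has the form (2.2) with $d=\ell-i$. Suppose that $\Pi$ does not kill $\mathfrak K_i^j$, and choose a monomial $w\in\mathfrak K_i^j$ of maximal degree with $\Pi(w)\neq0$. Then $\mathfrak g_1\cdot\Pi(w)=0$, and $\deg w<i$ by Step 1.

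Put $X=n_{m-1}\wedge n_m$. Each generator is carried by some power of $X$ to a non-zero element of top degree in $V$ or $\mathfrak g$. By the Leibniz rule and Lemma 4.1, $X^{\ell-\deg w}w\neq0$. Hence $X^{d+1}w\neq0$.

Now choose Hermitian products invariant under the standard compact form of $\mathfrak g$. Then $\mathfrak g_0$ is closed under adjoints, and the adjoint $Y$ of $X$ is a multiple of $\bar e$. Define
$$B(a,\phi)=\big(\widetilde\Pi(a\otimes\phi),\Pi(w)\big).$$
Schur's lemma gives $B(a,\xi^{\otimes d})=c\,(a,w)$ with $c>0$. Since $X\cdot\Pi(w)=0$, we have $B(Ya,\phi)=-B(a,Y\phi)$. Also $Y^2\xi=0$, so $Y^{d+1}\xi^{\otimes d}=0$. Therefore, for every $a$,
$$c\,(a,X^{d+1}w)=B(Y^{d+1}a,\xi^{\otimes d})=\pm B(a,Y^{d+1}\xi^{\otimes d})=0.$$
This is a contradiction, so $\ker\Pi_i^j=\mathfrak K_i^j$ by Lemma 2.1. The formula for $\mathfrak M^{i+1}$ follows because every summand below the top degree receives an arrow. $\square$

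**Remark 4.3.** The arrows obtained from the basic ones are exactly those drawn in [TC]. The further arrow $\mathfrak A^1_{1/2}\to\mathfrak A^1_{-1/2}$ for $m>3$ is not drawn there.

## 5 Pure spinor fields

### 5.1 The covariant derivative

Let $\xi$ be a holomorphic pure spinor field, with null distribution $N$. Its intrinsic torsion is $T_v(x,y)=g(\nabla_vx,y)$, where $x,y$ are sections of $N$. This does not depend on the scale of $\xi$. We use the model of section 2 at each point.

**Proposition 5.1** ([TC, Proposition 5.4 and Lemma 5.7]). *There is a $1$-form $\alpha$ such that*
$$\nabla_v\xi=\tfrac12T_v+\alpha(v)\xi,\qquad\text{and}\qquad T_v=\gamma^b\nabla_v\xi\otimes\gamma_b\xi.\tag{5.1}$$
*Hence the conditions $\Pi_i^j(T)=0$ are the differential equations obtained by substituting this expression for $T$, and $\nabla\xi$ for $\psi$, in section 3. Moreover, $N$ is integrable if and only if it is totally geodetic, if and only if $T_x=0$ for all $x\in N$.*

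*Proof.* Differentiating $x\cdot\xi=0$ gives $2\iota_x\nabla_v\xi=(\nabla_vx)\cdot\xi=\iota_xT_v$. A form killed by every $\iota_x$ is a scalar, which proves the first formula. The second follows from (2.1).

As $N=N^\perp$, the vanishing of $T$ on $N$ says that $N$ is totally geodetic. Integrability says that $T_x(y,y')$ is symmetric in $x,y\in N$. A tensor that is symmetric in its first two slots and skew in its last two is zero. $\square$

### 5.2 Conformal Killing spinors

A conformal Killing spinor satisfies $\nabla_v\xi=v\cdot\zeta$ for some spinor field $\zeta$. Our $\zeta$ differs from that of [TC] by a constant factor, which affects none of the statements. We use the standard prolongation [BFGK]: $\nabla_v\zeta=Q(v)\cdot\xi$, where $Q$ is a constant multiple of the Schouten tensor, and so is symmetric.

**Proposition 5.2** ([TC, Propositions 5.20 and 5.23]). *A pure conformal Killing spinor satisfies $\Pi^1_{-1/2}(T)=0$ and $\Pi^1_{-3/2}(T)=0$. The following are equivalent:*

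1. *$N$ is integrable;*
2. *$\gamma^a\zeta\otimes\gamma_a\zeta=0$ and $\gamma^a\xi\otimes\gamma_a\zeta=-2\,\zeta\otimes\xi$;*
3. *wherever $\zeta\neq0$, it is pure and its annihilator meets $N$ in dimension $m-1$.*

*These conditions always hold when $m>3$. They imply that the totally skew part of $\gamma^a\zeta\otimes\gamma^b\nabla_a\zeta\otimes\gamma_b\zeta$ vanishes.*

*Proof.* By (5.1), $v\cdot\zeta=\alpha(v)+\frac12T_v$. Let $\zeta_k$ be the component of $\zeta$ in $\wedge^kL$. Comparing degrees for $v=x\in N$ and $v=f\in L$ gives
$$\zeta=\zeta_1+\zeta_3,\qquad T_x=-4\iota_x\zeta_3,\qquad T_f=2f\wedge\zeta_1,\qquad f\wedge\zeta_3=0.$$
The last equation forces $\zeta_3=0$ when $m>3$. In all cases $T\in\mathfrak K^1_{-1/2}\subset\mathfrak K^1_{-3/2}$, which proves the first claim.

Each of the three conditions is equivalent to $\zeta_3=0$. For the first, this is Proposition 5.1. For the second, use
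$$\gamma^a\xi\otimes\gamma_a\zeta=-2f^p\otimes\iota_p\zeta,\qquad\gamma^ah\otimes\gamma_ah'=2(h\wedge h')\curlywedge1\quad(h,h'\in L).\tag{5.2}$$
For the third, a non-zero $\zeta\in L$ has annihilator $\mathbb C\zeta\oplus(N\cap\zeta^\perp)$. Conversely, a form killed by a hyperplane of $N$ lies in $\mathbb C\oplus L$.

Finally, let $\zeta\in L$. The prolongation gives $\nabla_a\zeta\in L$, so (5.2) turns the last expression of the proposition into $2\gamma^a\zeta\otimes\big((\nabla_a\zeta\wedge\zeta)\curlywedge1\big)$. On skew-symmetrising, the scalar part of $\gamma^a\zeta$ drops out. What is left is a multiple of the skew part of
$$Q(n_p,n_q)\,(f^p\wedge\zeta)\otimes(f^q\wedge\zeta)\otimes1.$$
This vanishes because $Q$ is symmetric. $\square$

## A The curvature maps

We rewrite the maps of [TC, Appendix A.2], omitting overall factors of $2$ or $4$. Free vector indices are written upstairs. A capital index is an $S^-$ index, and in a tensor slot it denotes contraction with $\gamma^a\xi$. With $\xi^{ab}=\gamma^{[b}\gamma^{a]}\xi$, put
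$$\tau_a=\tfrac12A_{abc}\xi^{bc},\qquad\rho_{ab}=\tfrac12C_{abcd}\xi^{cd},\qquad\kappa=\tfrac12\rho_{ab}\otimes\xi^{ab}.$$
Each symbol $\gamma^a_I$ denotes Clifford multiplication on one $S^+$ factor of $\tau$, $\rho$ or $\kappa$.

The same formulae give the leading terms. Indeed, the scalar part of $\frac12\phi_{ab}\xi^{ab}$ is $\phi(z)$ for any $2$-form $\phi$. By this and (2.1), it suffices to read lower indices as arguments $n_p$, upper indices as arguments $f^p$, and $\gamma$ as the Kronecker delta, with
$$\tau=A(\cdot,z),\qquad\rho=C(\cdot,\cdot,z),\qquad\kappa=C(z,z).$$

The following leading terms have no traces to take:
$$\begin{aligned}
\mathfrak F:&\quad\Pi^0_{-1}=\Phi_{IJ};\\
\mathfrak A:&\quad\Pi^0_{-3/2}=A_{IJK},\quad\Pi^0_{-1/2}=\tau_I,\quad\Pi^0_{1/2}=\tau^a;\\
\mathfrak C:&\quad\Pi^0_{-2}=C_{HIJK},\quad\Pi^0_{-1}=\rho_{IJ},\quad\Pi^0_0=\kappa,\quad\Pi^0_1=\rho^{ab}.
\end{aligned}$$
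The other map on $\mathfrak F$ is $\Pi^0_0=\Phi_I{}^a$, whose leading term is tracefree because $\Phi$ is. For the remaining maps, the last column below computes each trace, up to symmetry, from (4.1) and $\rho_p{}^p=-\kappa$. Every entry is zero.

| Map | Formula | Traces of the leading term |
|---|---|---|
| $\Pi^1_{-1/2}$ | $A^a{}_{IJ}+\frac1{m-1}\gamma^a_{[I}\tau_{J]}$ | $a=I$: $(-\frac12+\frac12)\tau_J$ |
| $\Pi^2_{-1/2}$ | $A_{(IJ)}{}^a+\frac3{2(m+1)}\gamma^a_{(I}\tau_{J)}$ | $a=I$: $(-\frac34+\frac34)\tau_J$ |
| $\Pi^1_{1/2}$ | $A_I{}^{ab}-\frac1{m-1}\gamma_I^{[a}\tau^{b]}$ | $a=I$: $(\frac12-\frac12)\tau^b$ |
| $\Pi^2_{1/2}$ | $A^{(ab)}{}_I-\frac3{2(m+1)}\gamma_I^{(a}\tau^{b)}$ | $a=I$: $(\frac34-\frac34)\tau^b$ |
| $\Pi^1_{-1}$ | $C_{IJK}{}^a+\frac1{m+1}\big(\rho_{IJ}\gamma^a_K-\rho_{K[I}\gamma^a_{J]}\big)$ | $a=K$: $(-1+1)\rho_{IJ}$; $\ a=I$: $(\frac12-\frac12)\rho_{JK}$ |
| $\Pi^1_1$ | $C_I{}^{abc}+\frac1{m+1}\big(\gamma^a_I\rho^{bc}-\rho^{a[b}\gamma^{c]}_I\big)$ | $a=I$: $(-1+1)\rho^{bc}$; $\ b=I$: $(-\frac12+\frac12)\rho^{ac}$ |
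| $\Pi^1_0$ | $\rho_I{}^a+\frac1m\gamma^a_I\kappa$ | $a=I$: $(-1+1)\kappa$ |
| $\Pi^2_0$ | $C_I{}^{[ab]}{}_J+\frac1{m-2}\rho_{[J}{}^{[a}\gamma^{b]}_{I]}-\frac1{2(m-1)(m-2)}\gamma^{[a}_I\gamma^{b]}_J\kappa$ | $b=J$: $(\frac14-\frac14)\rho_I{}^a+\frac{1-1}{4(m-2)}\kappa\delta^a_I$ |
| $\Pi^3_0$ | $C_I{}^{(ab)}{}_J-\frac3{m+2}\rho_{(J}{}^{(a}\gamma^{b)}_{I)}-\frac3{2(m+1)(m+2)}\gamma^{(a}_I\gamma^{b)}_J\kappa$ | $b=J$: $(\frac34-\frac34)\rho_I{}^a+\frac{3-3}{4(m+2)}\kappa\delta^a_I$ |

The symmetry types can be read from the formulae. For $\Pi^1_{\pm1}$, the bracket vanishes when skewed over its three like indices, as does the term in $C$. For $\Pi_0^2$ and $\Pi_0^3$, use $C_I{}^{ab}{}_J=C_J{}^{ba}{}_I$.

Finally, suppose that a tensor of degree $i$ is killed by all the leading terms of degree $i$. For $m=3$ we may include that of $\Pi_0^2$, which vanishes by (R1). Then $\tau$, or $\kappa$ and $\rho$, vanish, and hence so does the first term of each formula. Up to the symmetries of the tensor, these first terms give all its components of degree $i$ except $A_{[IJ]}{}^a$, $A^{[ab]}{}_I$ and $C_{IJ}{}^{ab}$. The cyclic identity expresses those through $A^a{}_{IJ}$, $A_I{}^{ab}$ and $C_I{}^{ab}{}_J$. So the tensor is zero.
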